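\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Exact phase-separation gain and scattering-length determination
for binary Bose--Einstein condensates near a lossy Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the onset of phase separation in a uniform binary Bose--Einstein
condensate with complex scattering lengths. At the population ratio that
two-body loss preserves, we solve the time-dependent Bogoliubov equations
exactly in terms of the Gauss hypergeometric function. This gives a
necessary and sufficient condition for sustained growth of the density
contrast, and the long-wavelength gain as a product of gamma functions.
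All ratios of the elastic and inelastic coefficients follow from time
averages of the contrast, without simulation or density calibration, by a
formula that we prove to be nonsingular in both the miscible and the
immiscible regime. For arbitrary populations we derive a bound, sharp in
its exponent, on the gain attainable for a given loss of atoms. The results
are applied to the 9.1 G resonance of $^{87}$Rb.
\end{abstract}

\maketitle

\section{Introduction}

Mixtures of Bose--Einstein condensates (BECs) allow phase separation to be
followed in real time under adjustable conditions \cite{Hall,Papp}. For
equal masses and no loss, a uniform repulsive mixture is unstable when its
scattering lengths satisfy $a_{12}^2>a_{11}a_{22}$ \cite{Ho}. This
instability underlies work on dynamical scaling \cite{Nicklas}, nonlinear
wave patterns \cite{Mossman}, and coarsening \cite{Gliott}.

Tojo {\em et al}.~\cite{Tojo} controlled the miscibility of two hyperfine
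states of $^{87}$Rb with a Feshbach resonance at 9.1 G, and used the domain
patterns to measure $a_{12}$. The resonance also enhances two-body loss, so
that the domains form on a decaying background. They therefore estimated
the growth by integrating the instantaneous Bogoliubov rate, and selected
$a_{12}$ from a catalog of Gross--Pitaevskii (GP) simulations. The
uncertainty was typically one Bohr radius $a_{\rm B}$ when the separation
was pronounced, and the estimation became difficult close to resonance.
Their two fits of the decay width gave 13 and 30 mG.

Later determinations are more precise. Egorov {\em et al}.~\cite{Egorov}
reached $0.016\,a_{\rm B}$ for a nonresonant pair of states by iterated GP
fits to collective oscillations, which require $a_{12}<a_{11}$.
Interferometry has been used in condensates with a single spin domain
\cite{Gomez}. The analytic theory of instability with loss has mainly
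concerned one component. Linear damping is known to limit the gain
\cite{Karlsson}, and the modulation equation for nonlinear damping was
studied in Ref.~\cite{Rapti}. Wang, Liu, and Shi \cite{Wang} developed
Bogoliubov theory for a complex scattering length. They gave an algebraic
representation of the evolution, and a stability boundary based on freezing
the density. To our knowledge, the two-component equations with general
elastic and inelastic coefficients have not been solved. The obstacle is
that the interaction and loss matrices do not commute, so that density and
spin modes do not decouple.

In this paper, we solve these equations for arbitrary elastic coefficients
at the population ratio that loss preserves. The loss need not be weak or
the decay slow. We obtain the exact condition for sustained growth and a
closed form for the long-wavelength gain. We then replace the search
through simulations by an explicit formula for the complex scattering
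lengths, and prove that it is nonsingular for every $a_{12}\ge0$. Finally,
for all populations and densities, we find the sharp exponent of the gain
that a constant magnetic field can produce at a given atom loss. These are
mean-field results for small modulations of a uniform gas, as in a ring or
in the bulk of a box trap. They do not describe saturated domains in a
harmonic trap, and we report no new measurement.

Section~\ref{sec2} sets up the equations and Sec.~\ref{sec3} solves them.
Section~\ref{sec4} treats the determination of scattering lengths, the
limit on the gain, and the $^{87}$Rb resonance. We conclude in
Sec.~\ref{sec5}.

\section{Two component condensates}\label{sec2}

We set $\hbar=1$ and use the model of Ref.~\cite{Tojo} without a trapping
potential,
\begin{equation}
i\partial_t\psi_j=\Big[-\frac{\nabla^2}{2m}
+\sum_{l=1}^2\Big(g_{jl}-\frac{i}{2}K_{jl}\Big)|\psi_l|^2\Big]\psi_j ,
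\qquad g_{jl}=\frac{4\pi a_{jl}}{m}.
\label{gp}
\end{equation}
The matrices $g$ and $K$ are real, symmetric, and constant in time, with
$K_{jl}\ge0$ and $K_{12}>0$. The densities of a uniform solution obey
\begin{equation}
\dot n_j=-\ell_jn_j,\qquad \ell_j=\sum_lK_{jl}n_l .
\label{rate}
\end{equation}
Multiply this solution by $1+(u_j+i\theta_j)\cos({\bf k}\cdot{\bf r})$, so
that $2u_j$ is the density contrast of component $j$. To first order in
$u$ and $\theta$, Eq.~(\ref{gp}) gives
\begin{equation}
\dot u=\varepsilon\theta-KNu,\qquad
\dot\theta=-\varepsilon u-2gNu,
\label{lin}
\end{equation}
where $N=\diag(n_1,n_2)$ and $\varepsilon=k^2/2m>0$.

We call a mixture {\em matched} if $\ell_1=\ell_2$. Its composition is then
constant, and $n_j=\nu_j/(t+t_0)$ with $\sum_lK_{jl}\nu_l=1$. The initial
density fixes $t_0>0$. A matched mixture exists whenever $K_{12}$ lies
above both $K_{11}$ and $K_{22}$, as it does near a lossy interspecies
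resonance, or below both:
\begin{equation}
\nu_1=\frac{K_{12}-K_{22}}{K_{12}^2-K_{11}K_{22}},\qquad
\nu_2=\frac{K_{12}-K_{11}}{K_{12}^2-K_{11}K_{22}} .
\label{nu}
\end{equation}
For two hyperfine states it is prepared by choosing the area of the
transfer pulse.

For a matched mixture, put $x=\varepsilon(t+t_0)$, $U_j=\sqrt{\nu_j}\,u_j$,
and $\Theta_j=\sqrt{\nu_j}\,\theta_j$. Equation~(\ref{lin}) becomes
\begin{equation}
\frac{dU}{dx}=\Theta-\frac{\K U}{x},\qquad
\frac{d\Theta}{dx}=-U-\frac{2\G U}{x},
\label{ray}
\end{equation}
with $\K_{jl}=\sqrt{\nu_j\nu_l}\,K_{jl}$ and
$\G_{jl}=\sqrt{\nu_j\nu_l}\,g_{jl}$. Let $\nu=\nu_1+\nu_2$. The density
direction $d=(\sqrt{\nu_1},\sqrt{\nu_2})/\sqrt\nu$ and the composition
direction $c=(\sqrt{\nu_2},-\sqrt{\nu_1})/\sqrt\nu$ are eigenvectors of
$\K$, with eigenvalues $1$ and
\begin{equation}
\kappa=\nu_1\nu_2\det K=K_{11}\nu_1+K_{22}\nu_2-1=1-K_{12}\nu .
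\end{equation}
We assume $K_{11}+K_{22}>0$, so that $-1<\kappa<1$. The value of $\kappa$
is negative precisely when $K_{12}$ exceeds both $K_{11}$ and $K_{22}$. In
this basis,
\begin{align}
\G_{dd}&=(g_{11}\nu_1^2+2g_{12}\nu_1\nu_2+g_{22}\nu_2^2)/\nu,\nonumber\\
\G_{cc}&=\nu_1\nu_2\,(g_{11}+g_{22}-2g_{12})/\nu,\label{Gel}\\
\G_{cd}&=\sqrt{\nu_1\nu_2}\,
[(g_{11}-g_{12})\nu_1-(g_{22}-g_{12})\nu_2]/\nu .\nonumber
\end{align}

When $\G_{cd}=0$, the function $x^{\kappa/2}U_c$ satisfies the Coulomb wave
equation with Sommerfeld parameter $-\G_{cc}$ and angular momentum
$\kappa/2$. In general, Eq.~(\ref{ray}) is a Coulomb problem with two
coupled channels. Its solution involves the complex symmetric matrix
$A=\K/2+i\G$, whose eigenvalues are
\begin{equation}
\lambda_{1,2}=\frac{1+\kappa}{4}+\frac{i}{2}(\G_{dd}+\G_{cc})\mp\sqrt\zeta,
\qquad
\zeta=\Big[\frac{1-\kappa}{4}+\frac{i}{2}(\G_{dd}-\G_{cc})\Big]^2-\G_{cd}^2 .
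\label{lam}
\end{equation}
We choose $\re\sqrt\zeta\ge0$, so that $\re\lambda_1\le\re\lambda_2$.

\section{Exact solution}\label{sec3}

We solve Eq.~(\ref{ray}) for initial values $U_0,\Theta_0$ at
$x_0=\varepsilon t_0$. The Laplace transform is a classical tool for
systems with $1/x$ coefficients \cite{Balser}, and has been applied to
multichannel Coulomb models of nonadiabatic transitions \cite{Ostrovsky}.
It is effective here because the $1/x$ terms act only on $U$, which reduces
four equations to two.

The terms of Eq.~(\ref{ray}) without $1/x$ conserve $|U|^2+|\Theta|^2$, so
solutions grow at most as a power of $x$. Hence
$f(s)=\int_{x_0}^\infty e^{-sx}U(x)\,dx/x$ exists for $\re s>0$, and the
transform of $U$ is $-f'$. Transforming both equations and eliminating
$\Theta$ gives
\begin{equation}
f'=Mf-J,\qquad
M=\frac{s\K+2\G}{1+s^2}=\frac{A}{s+i}+\frac{A^*}{s-i},\qquad
J=e^{-sx_0}\,\frac{sU_0+\Theta_0}{1+s^2}.
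\label{laplace}
\end{equation}
Let $F$ be a fundamental matrix of $F'=MF$. As $\re s\to\infty$ along a
horizontal line, $f$ decays exponentially and $F^{-1}$ grows at most as a
power. Integration of $(F^{-1}f)'=-F^{-1}J$ therefore yields
\begin{equation}
f(s)=F(s)\int_s^{s+\infty}F(\sigma)^{-1}J(\sigma)\,d\sigma,\qquad
U(x)=\frac{x}{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{sx}f(s)\,ds
\quad(x>x_0).
\label{sol}
\end{equation}

It remains to find $F$. With $D=(1+s^2)\,d/ds$, each column $(F_d,F_c)$
satisfies
\begin{align}
(D-\kappa s-2\G_{cc})F_c&=2\G_{cd}F_d,\label{first}\\
(D-s-2\G_{dd})(D-\kappa s-2\G_{cc})F_c&=4\G_{cd}^2F_c .\label{riemann}
\end{align}
Equation~(\ref{riemann}) has only three singular points, all regular. The
exponents are $\lambda_1,\lambda_2$ at $s=-i$ and
$\lambda_1^*,\lambda_2^*$ at $s=i$. At infinity, $F_c\sim s^r$ requires
$r(r-\kappa)=0$. It is thus a Riemann equation \cite{DLMF}, with solutions
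\begin{equation}
F_c^{(a)}=z^{\lambda_a}(1-z)^{\lambda_a^*}\,
{}_2F_1\big(2\re\lambda_a,\;2\re\lambda_a-\kappa;\;
1+\lambda_a-\lambda_b;\;z\big),\qquad z=\frac{1-is}{2},
\label{hyp}
\end{equation}
where $(a,b)=(1,2)$ or $(2,1)$. Equation~(\ref{first}) then gives
$F_d^{(a)}$. If $\lambda_1-\lambda_2$ is an integer, one column is replaced
by the usual second solution of the hypergeometric equation. If
$\G_{cd}=0$, one takes the diagonal matrix with entries
$(1+s^2)^{1/2}e^{2\G_{dd}\arctan s}$ and
$(1+s^2)^{\kappa/2}e^{2\G_{cc}\arctan s}$. This completes the solution for
all wave numbers and times.

We next show that Eq.~(\ref{ray}) has a solution with unbounded contrast if
and only if
\begin{equation}
\G_{cd}^2<-\kappa\left[\frac14+
\frac{(\G_{dd}-\G_{cc})^2}{(1+\kappa)^2}\right].
\label{crit}
\end{equation}
The vector $Z=U+i\Theta$ obeys $Z'=-iZ-A(Z+Z^*)/x$. For large $x$ the
substitution $\tilde Z=Z+AZ^*/(2ix)$ is invertible and gives
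$\tilde Z'=-(i+A/x)\tilde Z+O(x^{-2}|\tilde Z|)$. The Hermitian part of $A$
is $\K/2$, so $\|x^A\|\le x^{1/2}$ and $\|x^{-A}\|\le x^{-\kappa/2}$ for
$x\ge1$. Thus $V=e^{ix}x^A\tilde Z$ obeys a real-linear equation whose
coefficients are $O(x^{-(3+\kappa)/2})$. These are integrable because
$\kappa>-1$. Consequently $V$ has a limit $V_\infty$, which is an
invertible function of the initial data, and
\begin{equation}
\tilde Z=e^{-ix}x^{-A}\,[V_\infty+o(1)].
\label{asym}
\end{equation}
Since $\re(\lambda_1+\lambda_2)>0$, the eigenvalues are distinct whenever
$\re\lambda_1\le0$. Unbounded solutions therefore exist exactly when
$\re\lambda_1<0$. For $q>0$, the inequality $\re\sqrt\zeta>q$ is equivalent
to $\re\zeta>q^2-(\im\zeta)^2/4q^2$. Inserting $q=(1+\kappa)/4$ and
Eq.~(\ref{lam}) gives Eq.~(\ref{crit}).

The lossless condition $a_{12}^2>a_{11}a_{22}$ is neither necessary nor
sufficient for Eq.~(\ref{crit}). If $\kappa>0$, every modulation eventually
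decays, however large $a_{12}$ is. If $\kappa<0$ and $\G_{cd}=0$, the
contrast grows for either sign of $\G_{cc}$. Elastic immiscibility instead
controls the amplitude, which we now calculate.

Assume Eq.~(\ref{crit}), so that $-1<\kappa<0$ and
$\kappa/2\le\re\lambda_1<0$. Let $A\xi=\lambda_1\xi$ with $\xi^T\xi=1$.
This normalization is possible because $A$ is symmetric with distinct
eigenvalues. By Eq.~(\ref{asym}),
\begin{equation}
Z=C\,e^{-ix}x^{-\lambda_1}\xi+o(x^{-\re\lambda_1})
\label{defC}
\end{equation}
for a constant $C$. On the ray $s=-i+r$, this implies
$f=\frac12C\,\Gamma(-\lambda_1)r^{\lambda_1}\xi+o(r^{\re\lambda_1})$ as
$r\to0^+$. The complex-conjugate term in $U=\re Z$ does not contribute,
since it gives a bounded oscillatory integral.

Let $h$ be the Frobenius solution of $h'=-Mh$ with
$h=r^{-\lambda_1}[\xi+O(r)]$. It exists because $-\lambda_1$ is the
exponent with the larger real part. As $M$ is symmetric,
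$(h^Tf)'=-h^TJ$. Integrating along the ray gives, for any $x_0$,
\begin{equation}
C=\frac{2}{\Gamma(-\lambda_1)}\int_0^\infty h(r-i)^TJ(r-i)\,dr .
\label{Cint}
\end{equation}
The component $h_c$ obeys Eq.~(\ref{riemann}) with the signs of $\K$ and
$\G$ reversed. The powers at infinity are then $s^{-\kappa}$ and $s^{-2}$,
and with $z=-ir/2$,
\begin{equation}
h_c=\xi_c\,r^{-\lambda_1}(1-z)^{-\lambda_1^*}\,
{}_2F_1\big(\kappa-2\re\lambda_1,\;2-2\re\lambda_1;\;
1+\lambda_2-\lambda_1;\;z\big).
\end{equation}
For noninteger $\beta-\alpha>1$ and $z\to-i\infty$, the Gauss connection
formula \cite{DLMF} states that
\begin{equation}
{}_2F_1(\alpha,\beta;\gamma;z)=
\frac{\Gamma(\gamma)\Gamma(\beta-\alpha)}
{\Gamma(\beta)\Gamma(\gamma-\alpha)}(-z)^{-\alpha}
+O(|z|^{-\re\alpha-1}).
\end{equation}
Here $\beta-\alpha=2-\kappa$, and so $h_c=Hr^{-\kappa}+O(r^{-\kappa-1})$
with
\begin{equation}
H=\xi_c\Big(\frac i2\Big)^{\lambda_1-\kappa}
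\frac{\Gamma(2-\kappa)\,\Gamma(1+\lambda_2-\lambda_1)}
{\Gamma(2-2\re\lambda_1)\,\Gamma(1-\kappa+\lambda_1^*+\lambda_2)} .
\label{H}
\end{equation}
Integration of $(D+s+2\G_{dd})h_d=-2\G_{cd}h_c$ gives
$h_d=O(r^{-\kappa-1})$. Apart from the factor $e^{(i-r)x_0}$, the integrand
of Eq.~(\ref{Cint}) is therefore $HU_{0c}r^{-\kappa-1}$ plus a function
that is integrable on $(0,\infty)$ and independent of $x_0$. We arrive at
the long-wavelength gain,
\begin{equation}
C=\frac{2\,\Gamma(-\kappa)}{\Gamma(-\lambda_1)}\,H\,x_0^{\kappa}\,U_{0c}
+O(1),\qquad x_0\to0 .
\label{gain}
\end{equation}

The leading coefficient never vanishes. All its gamma functions have
arguments with positive real part, and $\xi_c=0$ would force
$\re\lambda_1=1/2$. For $\G_{cd}=0$, Eq.~(\ref{gain}) reduces to
\begin{equation}
|C|\simeq
\frac{2^{1+\kappa/2}\,\Gamma(-\kappa)\,e^{-\pi\G_{cc}/2}}
{|\Gamma(-\kappa/2-i\G_{cc})|}\;x_0^\kappa\,|U_{0c}| .
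\end{equation}
An immiscible and a miscible mixture with the same $\kappa$ and opposite
$\G_{cc}$ thus have the same late-time power law. Their long-wavelength
amplitudes differ by exactly $e^{\pi|\G_{cc}|}$, the analog of the Gamow
factor for a Coulomb barrier.

\section{Results and discussion}\label{sec4}

We first determine the scattering lengths. Imprint a weak phase grating of
known amplitude on component 1 in one series of runs, and on component 2 in
another. Let the responses $u(t)$ per unit imprinted phase be the columns
of a matrix $R(t)$. For $p>0$ define
\begin{equation}
P=\int_0^\infty e^{-pt}R(t)\,dt,\qquad
Q=\int_0^\infty e^{-pt}N(0)^{-1}N(t)R(t)\,dt .
\end{equation}
These averages contain only contrasts and surviving fractions.
Equation~(\ref{lin}) gives
$\ddot R+\varepsilon^2R+\frac{d}{dt}(KNR)+2\varepsilon gNR=0$, with
$R(0)=0$ and $\dot R(0)=\varepsilon I$. Its Laplace transform can be
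written as
\begin{equation}
X(p)\equiv\big[\varepsilon I-(p^2+\varepsilon^2)P\big]Q^{-1}
=(pK+2\varepsilon g)\,N(0).
\label{inv}
\end{equation}
Two values of $p$ fix the intercept $X^{(0)}$ and the slope $X^{(1)}$ of
this linear function. The initial densities cancel within each column, so
that for $a_{11}\ne0$
\begin{equation}
\frac{a_{12}}{a_{11}}=\frac{X^{(0)}_{21}}{X^{(0)}_{11}},\qquad
\frac{K_{12}}{g_{11}}=2\varepsilon\,\frac{X^{(1)}_{21}}{X^{(0)}_{11}} .
\label{ratios}
\end{equation}
Since also $n_2(0)/n_1(0)=X^{(1)}_{12}/X^{(1)}_{21}$, every element of $g$
and $K$ follows in units of $g_{11}$.

Equation~(\ref{inv}) is useful only if $Q$ is invertible. For arbitrary
populations this holds at sufficiently large $p$, because
$p^2Q\to\varepsilon I$. Large $p$, however, uses only the earliest and
weakest part of the signal. For a matched mixture we prove that
\begin{equation}
\det Q>0\qquad\text{for all } p>0,\ k\ne0,\ t_0>0,\ a_{12}\ge0 .
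\label{det}
\end{equation}

We return to the component basis and put $s=p/\varepsilon$,
$\Sigma=\diag(1,-1)$, and $T(\sigma)=\Sigma F(s)F(\sigma)^{-1}\Sigma$.
Equation~(\ref{sol}) with $U_0=0$ gives
\begin{equation}
Q_{jl}=(-1)^{j+l}\,t_0e^{pt_0}\sqrt{\nu_l/\nu_j}\;\Psi_{jl},\qquad
\Psi=\int_s^\infty T(\sigma)\frac{e^{-\sigma x_0}}{1+\sigma^2}\,d\sigma .
\label{Psi}
\end{equation}
The matrix $T$ satisfies $T'=-T\,\Sigma M\Sigma$ and $T(s)=I$. Both
off-diagonal elements of $-\Sigma M\Sigma$ equal
\begin{equation}
\tau(\sigma)=\sqrt{\nu_1\nu_2}\;
\frac{\sigma K_{12}+2g_{12}}{1+\sigma^2}>0 .
\end{equation}
Expand $T$ in a Dyson series in $\tau$, treating the diagonal part exactly.
All terms are nonnegative, and all four entries of $T$ are positive for
$\sigma>s$. Liouville's formula gives $\det T>0$. Direct differentiation
shows that
\begin{equation}
\Big(\frac{T_{21}}{T_{11}}\Big)'=\frac{\tau\det T}{T_{11}^2}>0,\qquad
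\Big(\frac{T_{22}}{T_{12}}\Big)'=-\frac{\tau\det T}{T_{12}^2}<0 .
\end{equation}
The increasing ratio stays below the decreasing one, since $\det T>0$.
Hence a constant $\chi$ exists with $T_{21}<\chi T_{11}$ and
$T_{22}>\chi T_{12}$ for all $\sigma>s$. The integral $\Psi$ inherits both
inequalities. It follows that
$\Psi_{11}\Psi_{22}>\chi\Psi_{11}\Psi_{12}>\Psi_{21}\Psi_{12}$, which
proves Eq.~(\ref{det}).

The same expansion gives a second uniqueness property. The coupling
$g_{12}$ enters Eq.~(\ref{Psi}) only through $\tau$, so each
$(-1)^{j+l}Q_{jl}$ is a power series in $a_{12}$ with positive
coefficients. It is therefore strictly increasing and convex for
$a_{12}\ge0$. When the other parameters are known, any one of these four
numbers determines $a_{12}$, and its squared misfit has no secondary
minimum. This holds on both sides of the miscibility threshold and for
arbitrarily strong loss.

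Errors $\delta P$ and $\delta Q$ change the result by
$\delta X=-[(p^2+\varepsilon^2)\delta P+X\delta Q](Q+\delta Q)^{-1}$. In
particular, ending the record of a matched mixture at a time $t_{\rm f}$
introduces an error bounded by $e^{-pt_{\rm f}}$ times a polynomial in
$t_{\rm f}$. The response needs to be linear only up to that time.

We now allow arbitrary populations and ask how much amplification a given
loss of atoms permits. Assume $g_{11},g_{22}\ge0$, and define the gain and
the surviving fraction by
\begin{equation}
G^2=\frac{\sum_jn_j(t)u_j(t)^2}{\sum_jn_j(0)[u_j(0)^2+\theta_j(0)^2]},
\qquad S=\sqrt{\frac{n_1(t)n_2(t)}{n_1(0)n_2(0)}} .
\end{equation}
With $(y)_+=\max(y,0)$, let
\begin{equation}
\delta=\big(|g_{12}|-\sqrt{g_{11}g_{22}}\big)_+,\qquad
\eta=\frac{\delta}{\sqrt{(K_{11}+K_{12})(K_{22}+K_{12})}},\qquad
\Lambda=\frac{\max_{jl}|g_{jl}|}{K_{12}} .
\end{equation}
For all initial densities, seeds, wave numbers, and times, we show that
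\begin{equation}
G\le3(1+2\eta^2)(3+2\Lambda)\,S^{-5}\,e^{\eta\Phi(S)},\qquad
\Phi(S)=2\arcsin\frac{1-S}{1+S}<\pi .
\label{ceiling}
\end{equation}
The exponent is sharp; the prefactor has not been optimized. Raising the
density makes the separation faster but does not lift this bound.

The proof applies to any positive $\delta$ that is at least
$|g_{12}|-\sqrt{g_{11}g_{22}}$, so the case $\delta=0$ follows as a limit.
Put $\mu=\delta\sqrt{n_1n_2}$, $\ell=(\ell_1+\ell_2)/2$, and
$L=\diag(\ell_1,\ell_2)$. Equation~(\ref{rate}) and the
arithmetic--geometric mean inequality give
\begin{equation}
\dot\mu=-\ell\mu,\qquad \mu\le\eta\ell,\qquad \dot\ell\le0,\qquad
S=e^{-\int\ell\,dt}.
\label{mu}
\end{equation}
Eliminating $\theta$ from Eq.~(\ref{lin}), we find for $\rho=Nu$
\begin{equation}
\ddot\rho+(2L+NK)\dot\rho+(\varepsilon^2+W+2\varepsilon Ng)\rho=0,
\label{rho}
\end{equation}
where $W=\dot L+L^2=K_{12}(\ell_1-\ell_2)\diag(n_2,-n_1)$ and
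$|W_{jj}|\le4\ell^2$.

We use the inner product $\langle v,w\rangle=v^TN^{-1}w$, for which
$\frac{d}{dt}\|v\|^2=2\langle v,\dot v\rangle+\langle v,Lv\rangle$. Two
inequalities are needed:
\begin{equation}
\langle v,(L\pm NK)v\rangle=\frac12\sum_{jl}K_{jl}n_jn_l
\Big(\frac{v_j}{n_j}\pm\frac{v_l}{n_l}\Big)^2\ge0,\qquad
\rho^Tg\rho\ge-2\delta|\rho_1\rho_2|\ge-\mu\|\rho\|^2 .
\label{pos}
\end{equation}
Define $\omega^2=(2\varepsilon\mu-\varepsilon^2)_+$,
$b=\varepsilon^2+2\omega^2+4\ell^2$, and
$\Omega^2=b-2\varepsilon\mu=|2\varepsilon\mu-\varepsilon^2|+4\ell^2$. Then
\begin{equation}
E\equiv\|\dot\rho\|^2+2\varepsilon\rho^Tg\rho+b\|\rho\|^2
\ge\|\dot\rho\|^2+\Omega^2\|\rho\|^2 .
\end{equation}
In $\dot E$, the term $-\langle\dot\rho,(3L+2NK)\dot\rho\rangle$ is
nonpositive by Eq.~(\ref{pos}). Dropping it and using $L\le2\ell$ leaves
\begin{equation}
\dot E\le2\langle\dot\rho,(2\omega^2+4\ell^2-W)\rho\rangle
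+(\dot b+2\ell\Omega^2+4\varepsilon\mu\ell)\|\rho\|^2 .
\end{equation}

The first term is at most $2\sqrt{\omega^2+4\ell^2}\,E\le(2\omega+4\ell)E$.
While $2\mu>\varepsilon$, we have $\dot b\le-4\varepsilon\mu\ell$, and the
second term is at most $2\ell E$. When $2\mu<\varepsilon$, we have
$\dot b\le0$, and there is an additional rate
$4\varepsilon\mu\ell/\Omega^2$. With $y=2\mu/\varepsilon$ and
Eq.~(\ref{mu}), its time integral is at most
\begin{equation}
2\int_0^1\frac{dy}{1-y+y^2/\eta^2}\le2\ln[2(1+2\eta^2)],
\end{equation}
as is seen by splitting the range at $y=1/2$. Therefore
\begin{equation}
\sqrt{E(t)}\le2(1+2\eta^2)\,S^{-3}\,e^{\int\omega\,dt}\sqrt{E(0)} .
\label{Ebound}
\end{equation}

To bound the exponent, let $v=\varepsilon/\mu$. It runs from $Sv_{\rm f}$
to its final value $v_{\rm f}$, with $\dot v\ge\varepsilon/\eta$. Thus
\begin{equation}
\int\omega\,dt\le\eta\int_{Sv_{\rm f}}^{v_{\rm f}}w(v)\,dv,\qquad
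w(v)=\sqrt{(2/v-1)_+}\,.
\label{action}
\end{equation}
The derivative of the last integral with respect to $v_{\rm f}$ has the
sign of $(2v_{\rm f}-v_{\rm f}^2)_+-(2Sv_{\rm f}-S^2v_{\rm f}^2)_+$, so the
maximum lies at $v_{\rm f}=2/(1+S)$. The antiderivative
$\sqrt{2v-v^2}+\arcsin(v-1)$ shows that this maximum equals $\Phi(S)$. The
optimal $\varepsilon$ is the harmonic mean of the initial and final values
of $\mu$.

It remains to convert $E$ into $G$. Normalize the denominator of $G^2$ to
one. Equation~(\ref{pos}) gives $\|L+NK\|\le4\ell$, so that
$\dot\rho=\varepsilon N\theta-(L+NK)\rho$ has squared norm at most
$\varepsilon^2+16\ell^2$ at $t=0$. From $n_1+n_2\le2\ell/K_{12}$ we get
$\rho^Tg\rho\le2\Lambda\ell\|\rho\|^2$. From $\eta\le\Lambda$ we get
$b\le\varepsilon^2+4\varepsilon\Lambda\ell+4\ell^2$. Together these give
\begin{equation}
\sqrt{E(0)}\le\sqrt2\,[\varepsilon+(2\Lambda+4)\ell(0)] .
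\end{equation}
Each component retains at least a fraction $S^2$ of its atoms, and so
$\Omega(t)\ge2\ell(t)\ge2S^2\ell(0)$. Moreover
$\varepsilon^2\le\Omega^2+2\varepsilon\mu\le\Omega^2+\varepsilon\eta\Omega$,
which implies $\varepsilon\le(1+\eta)\Omega(t)$. Hence
$\sqrt{E(0)}\le\sqrt2\,(3+2\Lambda)S^{-2}\Omega(t)$. Combining this with
$G\le\sqrt{E(t)}/\Omega(t)$ and Eq.~(\ref{Ebound}) proves
Eq.~(\ref{ceiling}).

For sharpness, take $g_{12}>g_{11}=g_{22}$, $K_{11}=K_{22}$, and $n_1=n_2$,
and scale $K$ to zero at fixed $S<1$. This mixture is matched, with
$\G_{cd}=0$, $\G_{cc}=-\eta$, and $x=\eta v$. Choose $k$ such that
$v_{\rm f}=2/(1+S)$. Then $w$ is smooth and bounded away from zero on the
whole interval, and Eq.~(\ref{ray}) reads
\begin{equation}
\frac{dU_c}{dv}=\eta\Theta_c-\frac{\kappa U_c}{v},\qquad
\frac{d\Theta_c}{dv}=\eta w^2U_c .
\end{equation}
Start from $\Theta_c=wU_c>0$. Both functions remain positive, and
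$Y_\pm=wU_c\pm\Theta_c$ obey $dY_\pm/dv=\pm\eta wY_\pm+O(Y_+)$ uniformly in
$\eta$. Thus $Y_+$ grows by the factor $e^{\eta\Phi(S)+O(1)}$, while
$Y_-=O(Y_+/\eta)$. This solution has $\ln G=\eta\Phi(S)+O(1)$, whereas
Eq.~(\ref{ceiling}) gives $\ln G\le\eta\Phi(S)+O(\ln\eta)$. No smaller
function can replace $\Phi$.

We finally consider the 9.1 G resonance of $^{87}$Rb. Reference~\cite{Tojo}
uses $a_{11}=100.4\,a_{\rm B}$, $a_{22}=95.00\,a_{\rm B}$, and the
background value $a_{\rm bg}=97.66\,a_{\rm B}$. In units of
$10^{-13}$ cm$^3$/s, its loss coefficients are $K_{11}=0$, $K_{22}=1.04$,
and $K_{12}=K_{\rm bg}=0.5$ off resonance. One Bohr radius corresponds to
$g=4.86$ in these units. At 9.05 and 9.15 G, it reports $K_{12}=3$ and
$a_{12}-a_{\rm bg}=8.0\,a_{\rm B}$ and $-6.5\,a_{\rm B}$, respectively.

At both fields the matched mixture has 60\% of its atoms in component 2,
and $\kappa=-0.65$. A small error in this composition grows only as
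$(1+t/t_0)^{0.65}$, by Eq.~(\ref{lin}) at $\varepsilon=0$.
Equation~(\ref{Gel}) gives
$(\G_{dd},\G_{cc},\G_{cd})\simeq(270,-10.2,5.7)$ at 9.05 G and
$(252,8.4,1.7)$ at 9.15 G. Both sets satisfy Eq.~(\ref{crit}), with
$\re\lambda_1\simeq-0.33$. The contrast of a matched mixture is thus
predicted to grow slowly, as $t^{0.33}$, even on the nominally miscible
side. The absolute density modulation still decays, because the background
falls as $1/t$.

The line shape of the complex scattering length is
$a_{\rm bg}[1-\Delta B/(B-B_0-i\gamma_{\rm B}/2)]$ \cite{Kaufman}. Adding a
constant background loss and dividing the resonant real and imaginary parts
gives
\begin{equation}
\frac{g_{12}-g_{\rm bg}}{K_{12}-K_{\rm bg}}=\frac{B_0-B}{\gamma_{\rm B}} .
\label{line}
\end{equation}
The quoted $a_{\rm bg}$ lies just below $\sqrt{a_{11}a_{22}}$. On the
low-field side we therefore have $\eta\le(B_0-B)/\gamma_{\rm B}$, and the
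exponent in Eq.~(\ref{ceiling}) is less than $\pi(B_0-B)/\gamma_{\rm B}$ at
any density. It is less than $\pi/2$ at the field where $a_{12}$ peaks.
This agrees qualitatively with the weak domains seen close to resonance
\cite{Tojo}.

The best operating point lies in the wing. There
$K_{\rm r}=K_{12}-K_{\rm bg}$ is approximately proportional to $\delta^2$,
so that
$\eta^2\propto K_{\rm r}/[(K_{\rm bg}+K_{\rm r})(K_{\rm bg}+K_{22}+K_{\rm r})]$.
This is largest at $K_{\rm r}=\sqrt{K_{\rm bg}(K_{\rm bg}+K_{22})}$. For
the calculated widths $\Delta B=2.0$ mG and $\gamma_{\rm B}=4.7$ mG
\cite{Kaufman}, the optimum is about 70 mG below resonance.

Equation~(\ref{line}) also bears on the two decay widths fitted in
Ref.~\cite{Tojo}. With the reported values, its left side equals $15.5$ at
9.05 G and $-12.6$ at 9.15 G. The slope gives
$\gamma_{\rm B}\approx3.5$ mG, independently of $B_0$ and $\Delta B$. This
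is only an estimate, since $K_{12}$ is quoted to one digit. It is
nevertheless much closer to the calculated 4.7 mG than to 13 or 30 mG.

\section{Conclusions}\label{sec5}

We have solved the linear stage of phase separation exactly for a uniform
binary BEC whose composition is preserved by two-body loss. Sustained
growth is decided by Eq.~(\ref{crit}), and its long-wavelength amplitude is
given by Eqs.~(\ref{H}) and (\ref{gain}). For arbitrary populations, the
exponent of the gain is at most $2\eta\arcsin[(1-S)/(1+S)]$, and symmetric
mixtures attain this value.

The exact solution also proves that the complex scattering lengths can be
recovered from the contrast through Eq.~(\ref{inv}), with $a_{11}$ as the
only reference. The procedure needs no GP fit, absolute atom number, or
developed domains, and it remains nonsingular at the center of a lossy
resonance. The precision that it can reach in a laboratory remains to be
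established.

\end{document}
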